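\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sln}{\operatorname{SL}(n)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Increasing Multivaluations and Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the functions of $n$ convex bodies in $\R^n$ that are Minkowski additive and increasing in each argument and vanish when two arguments are parallel segments. They are the non-negative combinations of the mixed volumes $V(\pm K_1,\ldots,\pm K_n)$. This removes the symmetry assumption from a theorem of Milman and Schneider, and it extends to increasing valuations of several bodies.
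\end{abstract}

\maketitle

\section{Introduction}

A real function $\varphi$ on the set $\cK^n$ of convex bodies in $\R^n$ is called Minkowski additive, if
\[
\varphi(K+L)=\varphi(K)+\varphi(L)
\]
for all $K,L\in\cK^n$, and increasing, if $K\subseteq L$ implies $\varphi(K)\le\varphi(L)$. The mixed volume $V(K_1,\ldots,K_n)$, on which the Brunn-Minkowski theory is built, has both properties in each argument (see e.g.\ \cite{Schneider}). Every Minkowski additive function is a valuation, that is,
\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
whenever $K\cup L$ is convex. Beginning with Hadwiger \cite{Hadwiger}, many functionals and operators of convex geometry have been characterized as the only valuations compatible with a group of transformations (see e.g.\ \cite{Haberl,HP,Ludwig02,Ludwig05,Parapatits}, the survey \cite{LudwigSurvey}, and \cite{Knoerr,TLL,ZC} for recent results).

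Fewer characterizations are known in which no group of linear maps is prescribed. Firey \cite{Firey} and McMullen \cite{McMullen90} described certain increasing valuations as mixed volumes in which all other bodies are fixed. Milman and Schneider \cite{MS} studied the mixed volume as a function of all of its $n$ arguments. They proved that a function of $n$ \emph{centrally symmetric} convex bodies is a multiple of $V$, if it is Minkowski additive and increasing in each argument and vanishes whenever two arguments are parallel segments. They also obtained a characterization for arbitrary convex bodies in the plane. An analog for mixed discriminants is due to Florentin, Milman and Schneider \cite{FMS}. To our knowledge, the problem for arbitrary convex bodies has remained open in every dimension $n\ge3$.

In this article we solve that problem. Reflecting some of the arguments in the origin preserves the three properties, and we show that nothing else can happen.

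\begin{theorem*}
A function $\Phi\colon(\cK^n)^n\to\R$, where $n\ge2$, is Minkowski additive and increasing in each argument and vanishes whenever two arguments are parallel segments, if and only if there exist constants $c_\eps\ge0$ such that
\[
\Phi(K_1,\ldots,K_n)=\sum_{\eps\in\{-1,1\}^{n-1}}c_\eps\,V(\eps_1K_1,\ldots,\eps_{n-1}K_{n-1},K_n)
\]
for all $K_1,\ldots,K_n\in\cK^n$.
\end{theorem*}

In particular, such a function is automatically $\sln$-invariant. We deduce that $V$ is the only function that is Minkowski additive and increasing in each argument and agrees with volume on the diagonal. We also obtain a characterization of mixed projection bodies.

Our second main theorem replaces Minkowski additivity by the valuation property, and it allows any number of bodies. A function $\Phi\colon(\cK^n)^m\to\R$ is called an increasing multivaluation, if it is an increasing and translation invariant valuation in each argument. It is called simple, if $\Phi(K,\ldots,K)=0$ whenever $\dim K<n$. We write $B^n$ for the unit ball and $K[k]$ for $k$ repetitions of $K$.

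\begin{theorem*}
A function $\Phi\colon(\cK^n)^m\to\R$, where $n\ge2$ and $m\ge1$, is a simple increasing multivaluation with $\Phi(tB^n,\ldots,tB^n)=O(t^n)$ as $t\to\infty$, if and only if there exist constants $c_{k,\eta}\ge0$ such that
\[
\Phi(K_1,\ldots,K_m)=\sum_{k_1+\cdots+k_m=n}\ \sum_{\eta\in\{-1,1\}^m}c_{k,\eta}\,V(\eta_1K_1[k_1],\ldots,\eta_mK_m[k_m])
\]
for all $K_1,\ldots,K_m\in\cK^n$.
\end{theorem*}

The case $m=1$ is a classical characterization of volume (see \cite{Hadwiger}).

One step of the proofs resembles an argument in Parapatits' classification of $\sln$-contravariant $L_p$-Minkowski valuations \cite{Parapatits}, which builds on work of Ludwig \cite{Ludwig05} and Haberl \cite{Haberl}. There a simplex is cut by a hyperplane through a face of codimension two. This yields a three-term functional equation, which is solved one coordinate at a time, and non-negativity makes an assumption of homogeneity unnecessary. In our problem no group relates the two pieces of a simplex. We perform a similar cut in a normal cone of the simplex, and use monotonicity to localize $\Phi$ in that cone. The resulting functional equation makes an assumption of invariance unnecessary. The treatment of the even part in Section \ref{se: bodies} extends the theorem of Milman and Schneider to valuations, and the use of first variations follows \cite{BF,Firey,McMullen90}.

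\section{Preliminaries}

The facts stated in this section without proof can be found in \cite{Schneider}. We always assume $n\ge2$. The origin is denoted by $o$, the standard basis by $e_1,\ldots,e_n$, the unit sphere by $S^{n-1}$ and the set of convex polytopes by $\cP^n$. We write $t_+=\max\{t,0\}$. The cross product of $n-1$ vectors is defined by
\[
\ip{a_1\times\cdots\times a_{n-1}}{x}=\det(a_1,\ldots,a_{n-1},x),\qquad x\in\R^n.
\]

The support function of $K\in\cK^n$ is $h(K,x)=\max_{y\in K}\ip yx$. The face of $K$ with outer normal $u$ is denoted by $F(K,u)$. Faces are Minkowski additive, and $F(-K,u)=-F(K,-u)$. If $P\in\cP^n$, then
\begin{equation}\label{eq: germ}
h(P,\cdot)=h(F(P,u),\cdot)\quad\text{near }u,
\end{equation}
which means on some neighborhood of $u$ in $\R^n$. In particular, $h(P,\cdot)$ is linear near $u$ exactly when $F(P,u)$ is a point. The real vector space of differences of support functions of polytopes is denoted by $\cH$. Its restriction to $S^{n-1}$ is dense in $C(S^{n-1})$. Hence a finite signed Borel measure on $S^{n-1}$ is determined by the integrals of support functions of polytopes.

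The mixed volume is symmetric, continuous, and invariant when all arguments are reflected in $o$. It satisfies
\begin{equation}\label{eq: mixed}
V(K_1,\ldots,K_n)=\frac1n\int_{S^{n-1}}h(K_n,u)\,dS(K_1,\ldots,K_{n-1},u),
\end{equation}
where the mixed area measure $S(K_1,\ldots,K_{n-1},\cdot)$ is non-negative and Minkowski additive in each body. We abbreviate $S(K[n-1],\cdot)$ to $S(K,\cdot)$. For polytopes these measures have finite support, and
\begin{equation}\label{eq: mass}
S(P_1,\ldots,P_{n-1},\{u\})=v(F(P_1,u),\ldots,F(P_{n-1},u)).
\end{equation}
Here $v$ is the $(n-1)$-dimensional mixed volume. It vanishes if one of its arguments is a point, and it equals $\|a_1\times\cdots\times a_{n-1}\|/(n-1)!$ on translates of the segments $[o,a_1],\ldots,[o,a_{n-1}]$.

Let $\varphi\colon\cK^n\to\R$ be Minkowski additive, positively homogeneous and increasing. It induces a positive linear functional on the differences of support functions of convex bodies. These are dense in $C(S^{n-1})$ and include the constants. By the Riesz representation theorem, there is a unique finite measure $\mu\ge0$ with
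\begin{equation}\label{eq: riesz}
\varphi(M)=\int_{S^{n-1}}h(M,u)\,d\mu(u),\qquad M\in\cK^n.
\end{equation}

We will use some elementary facts about polynomials on $[0,\infty)^r$. A polynomial that is $O(\|t\|^d)$ at infinity has degree at most $d$. If its absolute value is at most a multiple of $\|t\|^d$ everywhere, then it is homogeneous of degree $d$. A polynomial that vanishes for $t_j=0$ is divisible by $t_j$. Finally, a function that is a polynomial of degree at most $d$ in each variable separately is a polynomial, and its coefficients are fixed linear combinations of its values on $\{0,\ldots,d\}^r$.

\section{Valuations}

We need two theorems on translation invariant valuations. The first is due to McMullen \cite{McMullen77}. The second combines results of Hadwiger \cite{Hadwiger} and Klain \cite{Klain}. See also \cite[Chapter 6]{Schneider}.

\begin{theorem}\label{th: mcmullen}
Let $\varphi\colon\cK^n\to\R$ be a translation invariant valuation. If $\varphi$ is increasing, then it is continuous. If $\varphi$ is continuous, then $\varphi(t_1K_1+\cdots+t_rK_r)$ is a polynomial of degree at most $n$ in $t_1,\ldots,t_r\ge0$ for all $K_1,\ldots,K_r\in\cK^n$.
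\end{theorem}

\begin{theorem}\label{th: klain}
Let $\varphi\colon\cK^n\to\R$ be a continuous translation invariant valuation that is homogeneous of degree $k\in\{0,\ldots,n\}$. Then $\varphi$ vanishes on bodies of dimension less than $k$. If $\varphi$ is even and vanishes on all $k$-dimensional parallelotopes, then $\varphi=0$.
\end{theorem}

We write $\bK=(K_1,\ldots,K_m)$ and $\eta\bK=(\eta_1K_1,\ldots,\eta_mK_m)$ for $\eta\in\{-1,1\}^m$. For a tuple $k$ of non-negative integers we put $|k|=k_1+\cdots+k_m$.

\begin{lemma}\label{le: polynomial}
Let $\Phi$ be an increasing multivaluation and let $K_i=\sum_jt_{ij}Q_{ij}$, where $Q_{ij}\in\cK^n$ and $t_{ij}\ge0$. Then $\Phi(\bK)$ is a polynomial of degree at most $n$ in each $t_{ij}$, and its coefficients are continuous in each $Q_{ij}$. The coefficient of a monomial of degree one in $t_{ij}$ is Minkowski additive and positively homogeneous in $Q_{ij}$.
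\end{lemma}
\begin{proof}
The first assertion follows from Theorem \ref{th: mcmullen}, since the coefficients are fixed linear combinations of values of $\Phi$. For the second, replace $t_{ij}Q_{ij}$ by $sQ+s'Q'$ and compare the linear terms in the cases $s'=0$, $s=0$ and $s=s'$. Homogeneity follows by rescaling $t_{ij}$.
\end{proof}

In particular,
\begin{equation}\label{eq: components}
\Phi(t_1K_1,\ldots,t_mK_m)=\sum_{k\in\{0,\ldots,n\}^m}t_1^{k_1}\cdots t_m^{k_m}\,\Phi_k(\bK).
\end{equation}
In its $i$-th argument, $\Phi_k$ is a continuous translation invariant valuation that is homogeneous of degree $k_i$. We will not assume that $\Phi_k$ is increasing.

\begin{lemma}\label{le: variation}
Let $\Phi$ be an increasing multivaluation. For all $\bK$ and $i$ there exists a unique finite measure $\mu_i(\bK,\cdot)\ge0$ on $S^{n-1}$ such that
\[
\frac d{ds}\Big|_{s=0^+}\Phi(K_1,\ldots,K_i+sM,\ldots,K_m)=\int_{S^{n-1}}h(M,u)\,d\mu_i(\bK,u)
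\]
for all $M\in\cK^n$.
\end{lemma}
\begin{proof}
The left hand side is Minkowski additive and positively homogeneous in $M$ by Lemma \ref{le: polynomial}. It is increasing in $M$, because the difference quotients are. Now apply \eqref{eq: riesz}.
\end{proof}

\begin{lemma}\label{le: additive}
Let $m\ge2$ and let $\Phi\colon(\cK^n)^m\to\R$ be Minkowski additive and increasing in each argument. Then $\Phi$ is a non-negative increasing multivaluation, and $\Phi(tB^n,\ldots,tB^n)=O(t^m)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The valuation property follows from the identity $(K\cup L)+(K\cap L)=K+L$, which holds when $K\cup L$ is convex. Additivity gives
\[
\Phi(\{x\},K_2,\ldots,K_m)=-\Phi(\{-x\},K_2,\ldots,K_m).
\]
Thus the left hand side is both increasing and decreasing in $K_2$. Since any two bodies lie in a third, it is constant in $K_2$, and by additivity it is zero. The same holds for a point in any other argument. Hence $\Phi$ is translation invariant in each argument and non-negative. The growth estimate holds for integers $t$ by additivity, and for all large $t$ by monotonicity.
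\end{proof}

\section{Locality}

Let $\Psi\colon(\cP^n)^n\to\R$ be Minkowski additive and positively homogeneous in each argument. Identifying a polytope with its support function, we extend $\Psi$ to an $n$-linear form on $\cH$.

A vector $u\in S^{n-1}$ is called regular for $f\in\cH$, if $f$ is linear near $u$ and linear near $-u$. The two linear functions may differ. By \eqref{eq: germ}, $u$ is regular for a polytope $P$, if and only if both $F(P,u)$ and $F(P,-u)$ are points.

We call $\Psi$ local, if the following holds for every $l\in\{1,\ldots,n\}$ and all polytopes $P_j$, $j\ne l$. There is a signed measure $\nu_l$ on $S^{n-1}$ with finite support such that
\begin{equation}\label{eq: local}
\Psi(P_1,\ldots,P_n)=\int_{S^{n-1}}h(P_l,u)\,d\nu_l(u)
\end{equation}
for all $P_l\in\cP^n$, and $\nu_l(\{u\})=0$ whenever $u$ is regular for some $P_j$ with $j\ne l$. This condition is akin to the fact that the distributions of Goodey and Weil \cite{GW} are supported on the diagonal.

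The measure $\nu_l$ is unique. It therefore extends to a multilinear function of $n-1$ elements of $\cH$, and \eqref{eq: local} remains true for these. Locality is preserved if the arguments of $\Psi$ are permuted, or if some of them are reflected in $o$.

\begin{lemma}\label{le: regular}
If $u$ is regular for $f\in\cH$, then $f=h(A,\cdot)-h(B,\cdot)$ for some $A,B\in\cP^n$ for which $u$ is regular.
\end{lemma}
\begin{proof}
Write $f=h(P,\cdot)-h(Q,\cdot)$, and let $U_\pm$ be open cones containing $\pm u$ on which $f$ is linear. Let $C$ be a cube with two facets orthogonal to $u$, and put $R=Q+C$. The facets $F(R,\pm u)$ contain $(n-1)$-dimensional balls with centers $z_\pm$ and some radius $r>0$. For $\delta>0$ define $q_\pm=z_\pm\pm\delta u$ and
\[
N_\pm=\{x\in\R^n:\ip{q_\pm}x\ge h(R,x)\}.
\]
Let $x'$ be the orthogonal projection of $x$ onto $u^\perp$. Since $h(R,x)\ge\ip{z_\pm}x+r\|x'\|$, every $x\in N_\pm$ satisfies $r\|x'\|\le\pm\delta\ip ux$. We can therefore choose $\delta$ such that $N_\pm\setminus\{o\}\subseteq U_\pm$.

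Put $B=\conv(R\cup\{q_+,q_-\})$. Then $F(B,\pm u)=\{q_\pm\}$, so $u$ is regular for $B$. Consider $g=f+h(B,\cdot)$. On $U_\pm$ it differs from $h(B,\cdot)$ by a linear function. Outside the closed set $N_+\cup N_-$ it equals $h(P+C,\cdot)$. Hence $g$ is locally convex on $\R^n\setminus\{o\}$. It is thus convex on every segment that avoids $o$, and by continuity on $\R^n$. Being positively homogeneous and piecewise linear, $g$ is the support function of a polytope $A$. Clearly $u$ is regular for $g$.
\end{proof}

Let $\Psi$ be local. By Lemma \ref{le: regular} and multilinearity,
\begin{equation}\label{eq: regular}
\nu_l\big((f_j)_{j\ne l},\{u\}\big)=0\quad\text{if $u$ is regular for some $f_j$}.
\end{equation}

We now attach numerical weights to $\Psi$. Let $u\in S^{n-1}$, $a\in u^\perp\setminus\{o\}$ and $\sigma\in\{-1,1\}$. We say that $f\in\cH$ has type $(a,\sigma)$ at $u$, if $f-\ip a\cdot_+$ is linear near $\sigma u$ and $f$ is linear near $-\sigma u$. The types $(a,\sigma)$ and $(-a,\sigma)$ coincide. A polytope $P$ has this type when $F(P,\sigma u)$ is a translate of $[o,a]$ and $F(P,-\sigma u)$ is a point. An example is the triangle $\conv\{o,a,-\sigma u\}$.

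Let $a_1,\ldots,a_{n-1}$ be a basis of $u^\perp$ and $\eps\in\{-1,1\}^{n-1}$. Choose $f_j$ of type $(a_j,\eps_j)$ at $u$, and define the weight
\begin{equation}\label{eq: weight}
\gamma_\eps(a_1,\ldots,a_{n-1};u)=\frac{\nu_n(f_1,\ldots,f_{n-1},\{u\})}{\|a_1\times\cdots\times a_{n-1}\|}.
\end{equation}
If two functions have the same type at $u$, then $u$ is regular for their difference. By \eqref{eq: regular}, the weight does not depend on the choice of the $f_j$.

\begin{example}\label{ex: mixed}
For $\eps\in\{-1,1\}^{n-1}$ put
\[
V^\eps(K_1,\ldots,K_n)=V(\eps_1K_1,\ldots,\eps_{n-1}K_{n-1},K_n).
\]
This function is local by \eqref{eq: mixed} and \eqref{eq: mass}. Evaluating \eqref{eq: mass} at the triangles above shows that its weight $\gamma_\eps$ is identically $1/n!$, and that all its other weights vanish. In particular, the functions $V^\eps$ are linearly independent.
\end{example}

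\section{Main Results on $\cP^n$}

A finite family of $n$-dimensional polytopes is called generic, if the coordinates of all their vertices are algebraically independent over $\mathbb Q$.

\begin{lemma}\label{le: generic}
Let $P_1,\ldots,P_{n-1}$ be generic, and let $u\in S^{n-1}$ be regular for none of them. Then there exist a basis $a_1,\ldots,a_{n-1}$ of $u^\perp$ and signs $\eps_j$ such that $P_j$ has type $(a_j,\eps_j)$ at $u$ for every $j$.
\end{lemma}
\begin{proof}
For each $j$ choose an edge of $P_j$ that lies in $F(P_j,u)$ or in $F(P_j,-u)$, and let $a_j$ be the difference of its endpoints. Suppose that one of these faces contains a further edge, with difference vector $a$. The $n$ edges form a graph without cycles. Hence $\det(a_1,\ldots,a_{n-1},a)$ is a nonzero rational polynomial in the coordinates of the vertices, and its value is not zero. This is impossible, because all $n$ vectors lie in $u^\perp$. So one of the two faces of $P_j$ is an edge and the other is a vertex. The same argument, applied to a maximal minor, shows that $a_1,\ldots,a_{n-1}$ are linearly independent.
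\end{proof}

\begin{theorem}\label{th: local}
If $\Psi$ is local, then each of its weights $\gamma_\eps$ is constant, and
\begin{equation}\label{eq: classification}
\Psi(P_1,\ldots,P_n)=n!\sum_{\eps\in\{-1,1\}^{n-1}}\gamma_\eps\,V^\eps(P_1,\ldots,P_n)
\end{equation}
for all generic $P_1,\ldots,P_{n-1}$ and all $P_n\in\cP^n$.
\end{theorem}
\begin{proof}
After reflecting some arguments of $\Psi$, it suffices to show that $\gamma_\eps$ is constant for $\eps=(1,\ldots,1)$. Fix linearly independent vectors $a_2,\ldots,a_{n-1}$ and let $W$ be their linear hull. For $c\notin W$ put
\[
X(c)=c\times a_2\times\cdots\times a_{n-1},\qquad u_c=\frac{X(c)}{\|X(c)\|},\qquad\gamma(c)=\gamma_\eps(c,a_2,\ldots,a_{n-1};u_c).
\]
Let $a,b$ be linearly independent modulo $W$. Interchanging them if necessary, we may assume that
\begin{equation}\label{eq: orientation}
\ip b{X(a)}=-\ip a{X(b)}<0.
\end{equation}

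\noindent\textbf{1. Test Functions: }
The vectors
\[
v_1=-a,\qquad v_2=b,\qquad v_{j+1}=b-a-a_j\quad\text{for }2\le j\le n-1
\]
form a basis of $\R^n$. Let $T=\conv\{o,v_1,\ldots,v_n\}$ and $T'=\conv\{v_1,\ldots,v_n\}$, and define
\[
f_1=h(T,\cdot)-h(T',\cdot)=\Big(\min_{1\le j\le n}\ip{-v_j}\cdot\Big)_+.
\]
This function vanishes outside the normal cone of $T$ at $o$,
\[
D=\{x\in\R^n:\ip{v_j}x\le0\text{ for all }j\}.
\]
Since $D$ is a simplicial cone, the set $Y$ of all $y$ with $\ip y\cdot>0$ on $D\setminus\{o\}$ is open and nonempty. Choose $z\in Y$ so long that $\ip z\cdot>|\ip{a_j}\cdot|$ on $D\setminus\{o\}$ for $2\le j\le n-1$. For these $j$ define
\[
f_j=h(\conv\{o,a_j,-z\},\cdot).
\]
Near every point of $D\setminus\{o\}$ we have $f_j=\ip{a_j}\cdot_+$. Near every point of $-D\setminus\{o\}$ all of $f_1,\ldots,f_{n-1}$ are linear.

\noindent\textbf{2. Dissection: }
Put $\nu=\nu_n(f_1,\ldots,f_{n-1},\cdot)$. By \eqref{eq: regular}, this measure is concentrated on $D\cup(-D)$, and its restriction to $D$ is concentrated on the arc
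\[
\Gamma=D\cap W^\perp\cap S^{n-1}=\{u\in W^\perp\cap S^{n-1}:\ip au\ge0\ge\ip bu\}.
\]
By \eqref{eq: orientation}, the endpoints of $\Gamma$ are $u_a$ and $u_b$. The hyperplane $(a+b)^\perp$ cuts $D$ through its face $D\cap a^\perp\cap b^\perp$ of codimension two, and it meets $\Gamma$ in $u_{a+b}$.

For $u\in\Gamma$ and $2\le j\le n-1$ we have
\[
\ip{-v_{j+1}}u=\ip au-\ip bu>\min\{\ip au,-\ip bu\}.
\]
Hence $f_1=(\min\{\ip a\cdot,-\ip b\cdot\})_+$ near $\Gamma$. It follows that
\[
f_1=\begin{cases}\ip a\cdot_+&\text{near }u_a,\\ \ip{-b}\cdot_+&\text{near }u_b,\\ \ip a\cdot-\ip{a+b}\cdot_+&\text{near }u_{a+b},\end{cases}
\]
and that $f_1$ is linear near all other points of $\Gamma$. By \eqref{eq: regular} and \eqref{eq: weight}, the restriction of $\nu$ to $D$ is
\begin{equation}\label{eq: three masses}
\gamma(a)\|X(a)\|\,\delta_{u_a}+\gamma(b)\|X(b)\|\,\delta_{u_b}-\gamma(a+b)\|X(a+b)\|\,\delta_{u_{a+b}},
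\end{equation}
where $\delta_u$ denotes the unit mass at $u$.

\noindent\textbf{3. Functional Equation: }
Let $y\in Y$ and $f_n=h([o,y],\cdot)=\ip y\cdot_+$. We evaluate $\Psi(f_1,\ldots,f_n)$ in two ways. The function $f_n$ is linear on $D$ and vanishes on $-D$. So \eqref{eq: local} with $l=n$ and \eqref{eq: three masses} give
\[
\Psi(f_1,\ldots,f_n)=\big\langle y,\gamma(a)X(a)+\gamma(b)X(b)-\gamma(a+b)X(a+b)\big\rangle.
\]
On the other hand, every unit vector outside $y^\perp$ is regular for $f_n$. Thus $\nu_1(f_2,\ldots,f_n,\cdot)$ is concentrated on $y^\perp$. Since $y^\perp\cap D=\{o\}$, the function $f_1$ vanishes there. So \eqref{eq: local} with $l=1$ gives $\Psi(f_1,\ldots,f_n)=0$. As $Y$ is open, we obtain
\begin{equation}\label{eq: functional equation}
\gamma(a+b)X(a+b)=\gamma(a)X(a)+\gamma(b)X(b).
\end{equation}

\noindent\textbf{4. Constants: }
We have $X(a+b)=X(a)+X(b)$, and $X(a),X(b)$ are linearly independent. Therefore \eqref{eq: functional equation} implies $\gamma(a)=\gamma(b)$. Any two vectors outside $W$ can be compared in this way with a suitable third one, so $\gamma$ is constant. Moreover,
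\[
\gamma_\eps(c,a_2,\ldots,a_{n-1};-u_c)=\gamma(-c).
\]
Hence, for fixed $a_2,\ldots,a_{n-1}$, the weight $\gamma_\eps(a_1,\ldots,a_{n-1};u)$ depends neither on $a_1$ nor on the choice of the unit normal $u$. Permuting the first $n-1$ arguments of $\Psi$ gives the same conclusion for each $a_j$. Any two linearly independent $(n-1)$-tuples can be changed into a common tuple in general position, by replacing one vector at a time and keeping linear independence. Thus $\gamma_\eps$ is constant.

\noindent\textbf{5. Generic Polytopes: }
The difference of the two sides of \eqref{eq: classification} is a local function of arbitrary polytopes. By Example \ref{ex: mixed}, all its weights vanish. By Lemma \ref{le: generic}, its measure $\nu_n$ is therefore zero at every generic tuple. This proves \eqref{eq: classification}.
\end{proof}

\begin{corollary}\label{co: continuous}
Let $\Psi\colon(\cK^n)^n\to\R$ be continuous in each argument. If its restriction to polytopes is local, then \eqref{eq: classification} holds for all convex bodies.
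\end{corollary}
\begin{proof}
Let $P_1,\ldots,P_{r-1}$ be generic. By perturbing vertices, every convex body can be approximated by polytopes $P_r$ such that $P_1,\ldots,P_r$ are generic. We may therefore pass to the limit in \eqref{eq: classification}, first in $P_n$, then in $P_{n-1}$, and so on.
\end{proof}

\section{Main Results on $\cK^n$}\label{se: bodies}

Up to and including Theorem \ref{th: main}, let $\Phi\colon(\cK^n)^m\to\R$ be a simple increasing multivaluation with $\Phi(tB^n,\ldots,tB^n)=O(t^n)$ as $t\to\infty$. Every $K_i$ contains a point and lies in a translate of $K=K_1+\cdots+K_m$. Hence
\begin{equation}\label{eq: sandwich}
0\le\Phi(\bK)\le\Phi(K,\ldots,K).
\end{equation}
In particular, $\Phi(\bK)=0$ if $\dim K<n$, and all polynomials in Lemma \ref{le: polynomial} have total degree at most $n$.

For $|k|=n$ we split $\{1,\ldots,n\}$ into consecutive, possibly empty blocks $I_1,\ldots,I_m$ of sizes $k_1,\ldots,k_m$. The number of the block that contains $j$ is denoted by $i(j)$. An empty Minkowski sum is $\{o\}$.

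\begin{lemma}\label{le: parallelotopes}
We have $\Phi_k=0$ unless $|k|=n$. For $|k|=n$ there exists $\beta_k\ge0$ such that
\[
\Phi(Z_1,\ldots,Z_m)=\beta_k|\det(a_1,\ldots,a_n)|,\qquad\text{where } Z_i=\sum_{j\in I_i}[o,a_j],
\]
for all $a_1,\ldots,a_n\in\R^n$.
\end{lemma}
\begin{proof}
Let $C(t)=\sum_jt_j[o,e_j]$. The polynomial $\Phi(C(t),\ldots,C(t))$ has degree at most $n$ and vanishes if some $t_j$ does. It is therefore a multiple of $t_1\cdots t_n$. Enclosing all bodies in translates of a cube, we see that the polynomial \eqref{eq: components} is bounded by a multiple of $\|t\|^n$. So it is homogeneous of degree $n$.

Put $g(a_1,\ldots,a_n)=\Phi(Z_1,\ldots,Z_m)$. This vanishes for linearly dependent vectors. The preceding divisibility argument and translation invariance show that
\begin{equation}\label{eq: scaling}
g(t_1a_1,\ldots,t_na_n)=|t_1\cdots t_n|\,g(a_1,\ldots,a_n)
\end{equation}
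for all real $t_1,\ldots,t_n$.

Fix $j\ne l$. For $t_1,\ldots,t_n,s\ge0$ form the bodies $Z_i$ from $t_1a_1,\ldots,t_na_n$, add $s[o,a_l]$ to $Z_{i(j)}$, and let $q(t,s)$ be the resulting value of $\Phi$. This polynomial has degree at most $n$. It vanishes if $t_r=0$ for some $r\ne l$, and also if $t_l=s=0$. Thus
\[
q(t,s)=(\alpha t_l+\alpha's)\prod_{r\ne l}t_r,\qquad\alpha=g(a_1,\ldots,a_n).
\]
Let $g'$ be the value of $g$ after $a_j$ is replaced by $a_j+a_l$. Since $[o,a_j+a_l]\subseteq[o,a_j]+[o,a_l]$, monotonicity gives $t_lg'\le\alpha t_l+\alpha'$. Letting $t_l\to\infty$, we get $g'\le\alpha$. By \eqref{eq: scaling}, adding any multiple of $a_l$ to $a_j$ does not increase $g$. This operation can be reversed, so it leaves $g$ unchanged. Together with \eqref{eq: scaling}, this yields $g=g(e_1,\ldots,e_n)|\det|$.
\end{proof}

\begin{lemma}\label{le: domination}
There exists a constant $C$ such that
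\begin{equation}\label{eq: domination}
0\le\mu_i(\bK,\cdot)\le C\sum_{\substack{\eta\in\{-1,1\}^m\\ \eta_i=1}}S(\eta_1K_1+\cdots+\eta_mK_m,\cdot)
\end{equation}
for all $\bK$ and $i$.
\end{lemma}
\begin{proof}
Let $|k|=n$ and let $Z_i$ be as in Lemma \ref{le: parallelotopes}. If $|k'|=n$ and $k'\ne k$, then $k_i'>k_i\ge\dim Z_i$ for some $i$. By Theorem \ref{th: klain}, $\Phi_{k'}$ vanishes at $(Z_1,\ldots,Z_m)$. Hence
\[
\Phi_k(Z_1,\ldots,Z_m)=\beta_k'\,V(Z_1[k_1],\ldots,Z_m[k_m]),\qquad\beta_k'=\frac{n!\,\beta_k}{k_1!\cdots k_m!}.
\]
Each $-Z_i$ is a translate of $Z_i$. So the function
\[
\bK\mapsto\sum_\eta\Big(\Phi_k(\eta\bK)-\beta_k'\,V(\eta_1K_1[k_1],\ldots,\eta_mK_m[k_m])\Big)
\]
vanishes whenever every $K_i$ is a $k_i$-dimensional parallelotope. In its $i$-th argument it is an even, continuous, translation invariant valuation of degree $k_i$. Applying Theorem \ref{th: klain} to one argument after the other shows that it is zero. Summation over $k$ gives
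\[
\sum_\eta\Phi(\eta\bK)=2\sum_{|k|=n}\beta_k'\sum_{\eta:\,\eta_i=1}V(\eta_1K_1[k_1],\ldots,\eta_mK_m[k_m]).
\]

Replace $K_i$ by $K_i+sM$ and differentiate at $s=0$. By Lemma \ref{le: variation}, the left hand side becomes the integral of $h(M,\cdot)$ with respect to a sum of non-negative measures, one of which is $\mu_i(\bK,\cdot)$. By \eqref{eq: mixed}, the right hand side becomes its integral with respect to a fixed non-negative combination of mixed area measures. Each of these is formed from the bodies $\eta_1K_1,\ldots,\eta_mK_m$ for one $\eta$ with $\eta_i=1$, and is therefore at most $S(\eta_1K_1+\cdots+\eta_mK_m,\cdot)$. Since $M$ is arbitrary, the measures on the two sides agree, and \eqref{eq: domination} follows.
\end{proof}

\begin{theorem}\label{th: main}
There exist constants $c_{k,\eta}\ge0$ such that
\[
\Phi(\bK)=\sum_{|k|=n}\ \sum_{\eta\in\{-1,1\}^m}c_{k,\eta}\,V(\eta_1K_1[k_1],\ldots,\eta_mK_m[k_m])
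\]
for all $\bK\in(\cK^n)^m$.
\end{theorem}
\begin{proof}
By Lemma \ref{le: parallelotopes}, it suffices to consider one component $\Phi_k$ with $|k|=n$.

\noindent\textbf{1. Polarization: }
For $Q_1,\ldots,Q_n\in\cK^n$ and $t_1,\ldots,t_n\ge0$ put $K_i(t)=\sum_{j\in I_i}t_jQ_j$. Let $\Psi(Q_1,\ldots,Q_n)$ be the coefficient of $t_1\cdots t_n$ in $\Phi(\bK(t))$. By Lemma \ref{le: polynomial}, $\Psi$ is continuous, Minkowski additive and positively homogeneous in each argument. By \eqref{eq: components},
\begin{equation}\label{eq: polarization}
\Psi(K_1[k_1],\ldots,K_m[k_m])=k_1!\cdots k_m!\,\Phi_k(\bK).
\end{equation}

\noindent\textbf{2. Locality: }
Fix $l$ and polytopes $Q_j$, $j\ne l$. Write $t'=(t_j)_{j\ne l}$, and let $\bK(t')$ be $\bK(t)$ with $t_l=0$. For every $Q_l$ we have
\[
\frac\partial{\partial t_l}\Big|_{t_l=0}\Phi(\bK(t))=\int_{S^{n-1}}h(Q_l,u)\,d\mu_{i(l)}(\bK(t'),u),
\]
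and this is a polynomial of degree at most $n$ in $t'$. By interpolation and the uniqueness of the measures, $\mu_{i(l)}(\bK(t'),\cdot)$ is itself a polynomial in $t'$. Its coefficients are linear combinations of finitely many of its values. By \eqref{eq: domination}, they are signed measures with finite support. The coefficient $\nu_l$ of $\prod_{j\ne l}t_j$ satisfies \eqref{eq: local}.

For $u\in S^{n-1}$ consider the polynomial $p(t')=\mu_{i(l)}(\bK(t'),\{u\})$. From \eqref{eq: domination} and \eqref{eq: mass} we get
\begin{equation}\label{eq: point bound}
0\le p(t')\le C\sum_{\eta:\,\eta_{i(l)}=1}\vol_{n-1}\Big(\sum_{j\ne l}t_jF(\eta_{i(j)}Q_j,u)\Big).
\end{equation}
If $u$ is regular for $Q_j$, then the right hand side does not depend on $t_j$. In this case $p$ is bounded in $t_j$ and hence independent of it. It follows that $\nu_l(\{u\})=0$. Thus $\Psi$ is local, and Corollary \ref{co: continuous} yields
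\begin{equation}\label{eq: psi}
\Psi=n!\sum_{\eps\in\{-1,1\}^{n-1}}\gamma_\eps V^\eps.
\end{equation}

\noindent\textbf{3. Signs: }
Fix $\eps$ and apply \eqref{eq: point bound} with $l=n$, $u=e_n$ and $Q_j=\conv\{o,e_j,-\eps_je_n\}$ for $j<n$. The face $F(\eta_{i(j)}Q_j,u)$ is a translate of $[o,e_j]$ if $\eta_{i(j)}=\eps_j$, and a point otherwise. Hence
\[
0\le p(t')\le C't_1\cdots t_{n-1},
\]
where $C'=0$ unless there exists $\eta\in\{-1,1\}^m$ with
\begin{equation}\label{eq: signs}
(\eps_1,\ldots,\eps_{n-1},1)=(\eta_{i(1)},\ldots,\eta_{i(n)}).
\end{equation}
So $p$ is divisible by $t_1\cdots t_{n-1}$, and the quotient is bounded and therefore constant. By \eqref{eq: weight}, this constant is $\gamma_\eps$. We conclude that $\gamma_\eps\ge0$, and that $\gamma_\eps=0$ unless \eqref{eq: signs} holds for some $\eta$. Combining \eqref{eq: polarization} and \eqref{eq: psi} completes the proof.
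\end{proof}

Conversely, every mixed volume in Theorem \ref{th: main} is a simple increasing multivaluation that is homogeneous of total degree $n$ (see \cite[Chapters 5 and 6]{Schneider}). This establishes the second main theorem.

\begin{corollary}\label{co: additive}
Let $\Phi\colon(\cK^n)^n\to\R$ be Minkowski additive and increasing in each argument. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\Phi$ vanishes whenever two arguments are parallel segments.
\item $\Phi(\phi K_1,\ldots,\phi K_n)=\Phi(K_1,\ldots,K_n)$ for all $\phi\in\sln$ and $K_1,\ldots,K_n\in\cK^n$.
\item $\Phi$ is simple.
\item $\Phi=\sum_\eps c_\eps V^\eps$ with constants $c_\eps\ge0$, which are uniquely determined.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{le: additive} applies to $\Phi$. Let $K$ lie in a hyperplane $H$, which we may assume to contain $o$. Then $K$ is contained in a sum $Z$ of $n-1$ segments. Every term in the expansion of $\Phi(Z,\ldots,Z)$ has a repeated segment, so (i) implies (iii). There is a map in $\sln$ that acts on $H$ as multiplication by $2$. So (ii) implies $2^n\Phi(K,\ldots,K)=\Phi(K,\ldots,K)$, and hence (iii).

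If (iii) holds, then Theorem \ref{th: main} applies. By additivity, only $k=(1,\ldots,1)$ occurs in \eqref{eq: components}. Since $\eta$ and $-\eta$ give the same mixed volume, we obtain (iv). The constants are unique by Example \ref{ex: mixed}. Finally, (iv) implies (i) and (ii) by standard properties of mixed volumes.
\end{proof}

The first main theorem is the equivalence of (i) and (iv). In the next corollary $\Phi$ is not assumed to be symmetric in its arguments.

\begin{corollary}
Let $\Phi\colon(\cK^n)^n\to\R$ be Minkowski additive and increasing in each argument. If $\Phi(K,\ldots,K)=\vol_n(K)$ for all $K\in\cK^n$, then $\Phi=V$.
\end{corollary}
\begin{proof}
By Corollary \ref{co: additive}, $\Phi=\sum_\eps c_\eps V^\eps$ with $c_\eps\ge0$. Evaluation at a cube gives $\sum_\eps c_\eps=1$. An $n$-simplex $T$ satisfies $V(-T[j],T[n-j])=\binom nj\vol_n(T)$ (see \cite[Section 10.1]{Schneider}). Hence $\sum_\eps c_\eps\binom n{j(\eps)}=1$, where $j(\eps)\le n-1$ is the number of negative entries of $\eps$. This forces $c_\eps=0$ for $j(\eps)>0$.
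\end{proof}

The mixed projection body $\Pi(K_1,\ldots,K_{n-1})$ (see \cite{Lutwak}) has the support function $v(K_1|u^\perp,\ldots,K_{n-1}|u^\perp)$ at $u\in S^{n-1}$, where $K|u^\perp$ denotes the orthogonal projection. The next result is an analog for several bodies of Ludwig's characterization of the projection body operator \cite{Ludwig02,Ludwig05}.

\begin{corollary}
Let $n\ge3$, and let $\Lambda\colon(\cK^n)^{n-1}\to\cK^n$ be Minkowski additive and increasing in each argument. If $\Lambda(\phi K_1,\ldots,\phi K_{n-1})=\phi^{-t}\Lambda(K_1,\ldots,K_{n-1})$ for all $\phi\in\sln$, then there exist constants $c_\eps\ge0$ such that
\[
\Lambda(K_1,\ldots,K_{n-1})=\sum_{\eps\in\{-1,1\}^{n-2}}c_\eps\,\Pi(\eps_1K_1,\ldots,\eps_{n-2}K_{n-2},K_{n-1})
\]
for all $K_1,\ldots,K_{n-1}\in\cK^n$.
\end{corollary}
\begin{proof}
For $u\in S^{n-1}$ put $\Phi_u(\bK)=h(\Lambda(\bK),u)$. By Lemma \ref{le: additive}, this function is non-negative and translation invariant in each argument. Suppose that $u$ and all $K_j$ lie in a linear hyperplane. Applying a map in $\sln$ that acts on this hyperplane as multiplication by $2$, we get $2^{n-1}\Phi_u(\bK)=\frac12\Phi_u(\bK)$. Hence $\Phi_u(\bK)=0$.

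It follows that $\Phi_u$ vanishes whenever one argument is a segment parallel to $u$. To see this, enclose the other arguments in sums of segments and expand. Each of $K$ and $K|u^\perp$ lies in the sum of the other and a segment parallel to $u$. By monotonicity, $\Phi_u$ therefore depends only on the projections $K_j|u^\perp$. By the first paragraph, its restriction to bodies in $u^\perp$ is simple. Corollary \ref{co: additive} in dimension $n-1$ now gives the asserted formula for the support functions at $u$, with unique constants $c_\eps(u)\ge0$. Since $\Lambda$ commutes with rotations, these do not depend on $u$.
\end{proof}

\begin{remark}
Monotonicity is needed in every argument. Let $n=2$, let $\omega$ be a positive, even, continuous and non-constant function on $S^1$, and put
\[
\Phi(K,L)=\int_{S^1}\int_{S^1}\omega(u)\,|\det(u,w)|\,dS(K,u)\,dS(L,w).
\]
This function is continuous, non-negative, Minkowski additive in both arguments and increasing in $L$, and it vanishes on parallel segments. Its values on pairs of orthogonal unit segments show that it is not rotation invariant.
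\end{remark}

\begin{remark}
The growth condition in the second main theorem cannot be dropped, as $\vol_n(K_1)\vol_n(K_2)$ shows. Without it, the first lines of the proof of Lemma \ref{le: parallelotopes} still give $\Phi(tK_1,\ldots,tK_m)=O(t^n)$ as $t\to0$. The limit of $t^{-n}\Phi(tK_1,\ldots,tK_m)$ then exists and satisfies the assumptions of Theorem \ref{th: main}. Thus the part of degree $n$ of every simple increasing multivaluation is a non-negative combination of mixed volumes of the bodies $\pm K_i$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.
\bibitem{Firey} W. J. Firey, \emph{A functional characterization of certain mixed volumes}, Israel J. Math. \textbf{24} (1976), 274--281.
\bibitem{FMS} D. Florentin, V. Milman and R. Schneider, \emph{A characterization of the mixed discriminant}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2197--2204.
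\bibitem{GW} P. Goodey and W. Weil, \emph{Distributions and valuations}, Proc. London Math. Soc. (3) \textbf{49} (1984), 504--516.
\bibitem{Haberl} C. Haberl, \emph{Minkowski valuations intertwining with the special linear group}, J. Eur. Math. Soc. \textbf{14} (2012), 1565--1597.
\bibitem{HP} C. Haberl and L. Parapatits, \emph{Centro-affine tensor valuations}, arXiv:1509.03831.
\bibitem{Hadwiger} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.
\bibitem{Klain} D. A. Klain, \emph{Even valuations on convex bodies}, Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.
\bibitem{Knoerr} J. Knoerr, \emph{Rigid motion invariant valuations on polytopes}, arXiv:2608.19110.
\bibitem{Ludwig02} M. Ludwig, \emph{Projection bodies and valuations}, Adv. Math. \textbf{172} (2002), 158--168.
\bibitem{Ludwig05} M. Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4191--4213.
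\bibitem{LudwigSurvey} M. Ludwig, \emph{Geometric valuation theory}, arXiv:2111.09024.
\bibitem{Lutwak} E. Lutwak, \emph{Inequalities for mixed projection bodies}, Trans. Amer. Math. Soc. \textbf{339} (1993), 901--916.
\bibitem{McMullen77} P. McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.
\bibitem{McMullen90} P. McMullen, \emph{Monotone translation invariant valuations on convex bodies}, Arch. Math. \textbf{55} (1990), 595--598.
\bibitem{MS} V. Milman and R. Schneider, \emph{Characterizing the mixed volume}, Adv. Geom. \textbf{11} (2011), 669--689.
\bibitem{Parapatits} L. Parapatits, \emph{$\sln$-contravariant $L_p$-Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1195--1211.
\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.
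\bibitem{TLL} Z. Tang, J. Li and G. Leng, \emph{$\sln$ contravariant function-valued valuations on polytopes}, arXiv:2403.12890.
\bibitem{ZC} C. Zeng and X. Cheng, \emph{$\sln$-covariant symmetric tensor valuations on polytopes}, arXiv:2610.22114.
\end{thebibliography}

\end{document}
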